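# On the Residual of the Analytic Wavelet Transform Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size of the residual in Lilly and Olhede's expansion of the analytic wavelet transform of a modulated oscillation is determined. A repeated integral of the signal's Taylor remainder is first shown to obey the Lagrange bound at all times, however far the instantaneous frequency drifts. This gives an expansion at every order and every scale, without the earlier restriction linking the order to the wavelet's time decay. For generalized Morse wavelets of duration $P$ and signals of stability level $\delta$, the worst residual after order $N$ is of size $(P\delta)^{N+1}$, and no formula using the same signal derivatives does better. When stability holds only on a window, the least possible worst-case error is found asymptotically, including its constants. Leakage from outside the window is governed by the first non-integer power in the wavelet's low-frequency expansion, and is negligible on windows of nearly logarithmic length if there is no such power. The wavelets for which the infinite series is exact are identified, and the bias of wavelet ridge estimates is obtained over the largest possible range of durations.

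## I. Introduction

This paper determines how accurately the analytic wavelet transform (AWT) of a modulated oscillation can be described by the signal's derivatives at a single time. Such descriptions are the basis of wavelet ridge analysis, in which amplitude and frequency are read from the transform along special curves.

The leading-order description is due to Delprat et al. [2] and Mallat [3]. Lilly and Olhede [1] extended it to a series whose $n$th term couples the $n$th frequency-domain derivative of the wavelet to an $n$th-order measure of modulation. Their AWT representation theorem permits truncation at order $N$ if the wavelet decays like $|t|^{-r_\psi}$ with $r_\psi\ge N+2$. Its residual is bounded, but is not shown to be as small as the first omitted term, and it remains as an unresolved quantity in their ridge formulas.

Later work includes a second-order multivariate theory [4] and the leading-order estimate of Daubechies, Lu and Wu [5, Estimate 3.5]. That estimate requires three absolute moments of the wavelet, and it underlies the recent ridge theory of [6]. Higher-order signal models are used for frequency estimation in [7], [8]. To our knowledge, none of this work treats orders beyond the available moments of the wavelet or gives matching lower bounds. The restriction matters because an exactly analytic wavelet cannot decay exponentially, and the widely used generalized Morse wavelets decay only as a power of time.

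Our purpose is to remove this restriction and to find the true size of the residual. Theorem 2 gives the expansion at all orders. Theorems 3 and 4 give its optimal dependence on the wavelet duration and on the length of time over which the signal is regular. Several tools are borrowed. Repeated integration is the standard route to moment expansions in the Cesàro sense [9], and our integration by parts is that of nonstationary phase [10, §7.7]. Harmonic measure and its extremal functions are familiar from the optimal recovery of analytic functions, as in Akopyan [11].

Section II gives background, and Section III establishes the key property of the signal. The transform is treated in Section IV and ridge estimation in Section V. A discussion follows, with the longer proofs placed in appendices.

## II. Background

### A. Modulated Oscillations

Let $x=\Re\{x_+\}$, where the analytic signal $x_+$ belongs to the Hardy space $H^2$ or $H^\infty$ of the upper half-plane. Its instantaneous frequency $\omega$ and bandwidth $\upsilon$ are defined by
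$$\eta=\omega-i\upsilon=-i\,x_+'/x_+ .$$
Throughout, $N\ge1$ is the truncation level and $m=N+1$. The following notion is from [1].

**Definition 1 (Stability).** The signal is *stable at level $\delta$* on an interval if it is $C^m$ and nonzero there, with $\omega>0$ and
$$|\upsilon|\le\delta\omega,\qquad |\eta^{(j-1)}|\le(\delta\omega)^j\quad(2\le j\le m).\tag{1}$$

The instantaneous modulation functions of [1] are
$$\widetilde\rho_n(t)=\frac{1}{\omega^n(t)x_+(t)}\,\partial_\tau^n\big[x_+(t+\tau)e^{-i\omega(t)\tau}\big]_{\tau=0}
=B_n\Big(\frac{\upsilon}{\omega},\frac{i\eta'}{\omega^2},\dots,\frac{i\eta^{(n-1)}}{\omega^n}\Big),$$
where $B_n$ is the complete Bell polynomial. Stability gives $\widetilde\rho_n=O(\delta^n)$ for $n\le m$.

### B. The Analytic Wavelet Transform

An analytic wavelet is a function $\psi\in L^1\cap L^2$ whose Fourier transform $\Psi$ vanishes for $\omega\le0$. The AWT is
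$$W_\psi(t,s)=\int\psi^*(u)\,x(t+su)\,du=\frac12\int\psi^*(u)\,x_+(t+su)\,du .$$
The expansion of [1] is $W_\psi=W_{\psi,N}+R_N$, with
$$W_{\psi,N}(t,s)=\frac12x_+(t)\sum_{n=0}^N\frac{(-i)^n}{n!}\,[s\omega(t)]^n\,\big[\Psi^{(n)}(s\omega(t))\big]^*\,\widetilde\rho_n(t).\tag{2}$$
In the notation of [1], $R_N=\frac12x_+\Psi^*\varepsilon_{\psi,N+1}$.

### C. Generalized Morse Wavelets

For $\beta,\gamma>0$ these wavelets [12] are given on $\omega>0$ by
$$\Psi(\omega)=a_{\beta,\gamma}\,\omega^\beta e^{-\omega^\gamma},\qquad a_{\beta,\gamma}=2(e\gamma/\beta)^{\beta/\gamma}.$$
They peak at $\omega_\psi=(\beta/\gamma)^{1/\gamma}$ with value 2, and their duration is $P=\sqrt{\beta\gamma}$. Since $r_\psi=\beta+1$, the theorem of [1] covers $N+1\le\beta$.

### D. Outstanding Questions

1. Is $R_N$ of order $\delta^{N+1}$, and does this persist when $N+1>\beta$?
2. How long may the wavelet be, and for how long must the signal be stable?
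3. Could another formula do better, and is the infinite series exact?

## III. Representation of Modulated Oscillations

### A. A Local Representation

Shift and rescale time so that $t=0$ and $\omega(0)=1$. We call these *standard units* and write $f$ for the analytic signal in them. Put
$$y(\tau)=e^{-i\tau}f(\tau),\qquad J(\tau)=e^{i\tau}\sum_{n=0}^N\frac{y^{(n)}(0)}{n!}\tau^n,\qquad I^mf(z)=\frac1{N!}\int_0^z(z-\tau)^Nf(\tau)\,d\tau .$$
Thus $J$ is the local modulation expansion of [1], and $I^m$ is $m$-fold integration. We will need
$$e_n(z,\xi)\equiv I^m\big[(i\tau)^ne^{i\xi\tau}\big](z)=\partial_\xi^n\Big\{(i\xi)^{-m}\Big[e^{i\xi z}-\sum_{j=0}^N\frac{(i\xi z)^j}{j!}\Big]\Big\}.$$
Using the integral for $|z|\le1$ and the closed form otherwise, we find
$$|e_n(z,\xi)|\le C\min\{|z|^m,|z|^N\}\qquad(n\le N,\ \Im z\ge0),\tag{3}$$
locally uniformly in $\xi>0$. Set $E(v)=(-i)^Ne_N(v,1)/N!$. If $f$ is $C^m$ between $0$ and $u$, Taylor's formula for $y$ gives
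$$I^m[f-J](u)=\int_0^uE(u-v)\,e^{iv}y^{(m)}(v)\,dv,\qquad |E(v)|\le C|v|^N.\tag{4}$$

### B. The Integrated Remainder

The difference $f-J$ is small only for $|\tau|\ll1/\delta$. Its integral is well behaved for all time.

**Theorem 1 (The Integrated Modulation Expansion).** *Let $f$ be stable at level $\delta\le1$ between $0$ and $u$. Then*
$$|I^m[f-J](u)|\le C_N\,\delta^m|u|^mA(u),\qquad A(u)=|f(0)|+\frac1u\int_0^u|f(\tau)|\,d\tau,$$
*where $C_N$ depends only on $N$.*

*Proof.* See Appendix A. ∎

## IV. Analysis of Modulated Oscillations

### A. The General Theorem

In the original units, let
$$A_t(\tau)=|x_+(t)|+\frac1\tau\int_t^{t+\tau}|x_+|.$$
Let $\delta_t(\tau)$ be the least level in $[0,1]$ at which $x_+$ is stable between $t$ and $t+\tau$, with $\delta_t(\tau)=1$ if there is none.

**Theorem 2 (The All-Order Representation Theorem).** *Let $\psi\in C^m$ be an analytic wavelet with*
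$$\mu_m(\psi)\equiv\int|u^m\psi^{(m)}(u)|\,du<\infty,$$
*and let $x_+$ be stable at level 1 near $t$. Then for every $s>0$,*
$$|R_N(t,s)|\le C_N\int|u^m\psi^{(m)}(u)|\;\delta_t^m(su)\,A_t(su)\,du.\tag{5}$$

*Proof.* Use standard units, and put $\lambda=s\omega(t)$ and $k(\tau)=\psi^*(\tau/\lambda)/(2\lambda)$. Write
$$W[f]=\int kf,\qquad H(\xi)=W[e^{i\xi\tau}]=\tfrac12\Psi^*(\lambda\xi).$$
Then $W_\psi=W[f]$, while (2) reads $W_{\psi,N}=\sum_{n\le N}(-i)^nH^{(n)}(1)\,y^{(n)}(0)/n!$.

For $\pm\tau>0$ we have
$$k(\tau)=\frac{(-1)^m}{N!}\int_\tau^{\pm\infty}(u-\tau)^Nk^{(m)}(u)\,du .$$
Indeed, both sides are integrable on each half-line and have the same $m$th derivative. Fubini's theorem now gives $W[f]=(-1)^m\int k^{(m)}I^mf$.

Take $f=e^{i\xi\tau}$ in this identity and differentiate in $\xi$, as permitted by (3). This yields $H^{(n)}(1)=(-1)^m\int k^{(m)}(u)\,e_n(u,1)\,du$, and hence $W_{\psi,N}=(-1)^m\int k^{(m)}I^mJ$. We obtain the exact formula
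$$R_N=\int q(u)\Phi(u)\,du,\qquad q(u)=(-1)^mu^mk^{(m)}(u),\qquad \Phi(u)=u^{-m}I^m[f-J](u).\tag{6}$$
Since $|y^{(n)}(0)|\le C|f(0)|$, estimate (3) gives $|\Phi(u)|\le CA(u)$ for all $u$. Theorem 1 supplies the further factor $\delta^m$ wherever it applies. Changing variables gives (5). ∎

Every generalized Morse wavelet has $\mu_m<\infty$ for every $m$, as shown in Appendix B. Thus no relation between $N$ and $\beta$ is needed. As in [1], the signal need only be smooth near $t$.

### B. Dependence on the Wavelet Duration

**Definition 2 (Worst-Case Errors).** In standard units, let $\mathcal S(\delta,\ell)$ consist of the $f\in H^\infty$ with $\|f\|_\infty\le1$ and $\omega(0)=1$ that are stable at level $\delta$ on $[-\ell,\ell]$. For a given wavelet and scale $\lambda$, put
$$\mathcal E_N=\sup_{f\in\mathcal S(\delta,\ell)}|R_N|,\qquad
\mathcal E_N^*=\inf_{\mathcal F}\sup_{f\in\mathcal S(\delta,\ell)}\big|W[f]-\mathcal F\big(f(0),\dots,f^{(N)}(0)\big)\big| .$$

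The infimum is over all functions $\mathcal F$, linear or not. Since (2) is one of them, $\mathcal E_N^*\le\mathcal E_N$.

**Theorem 3 (The Duration Theorem).** *Consider generalized Morse wavelets with $\beta/\gamma\ge c_0$ and $P\ge c_0$, where $c_0>0$. Let $0<\delta\le1$ and $\ell=\infty$. Then*
$$\mathcal E_N\le C(P\delta)^{N+1}\ \text{ at every scale},\qquad \mathcal E_N^*\ge c\min\{1,P\delta\}^{N+1}\ \text{ at }\lambda=\omega_\psi,$$
*with positive constants depending only on $N$ and $c_0$.*

*Proof.* See Appendix B. ∎

The expansion parameter is therefore $P\delta$. The suitability criteria of [1] require $P\le\sqrt{2/\delta}$. The expansion is in fact accurate for all $P\ll1/\delta$, and beyond this range no formula in the first $N$ derivatives can be.

### C. Dependence on the Window

We now fix a generalized Morse wavelet and allow $\ell$ to be finite. Let $\alpha$ be the first non-integer exponent in the expansion of $\Psi$ about zero:
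$$\alpha=\begin{cases}\beta,&\beta\notin\mathbb N,\\ \beta+\gamma,&\beta\in\mathbb N,\ \gamma\notin\mathbb N,\\ \infty,&\beta,\gamma\in\mathbb N.\end{cases}$$
Introduce the Taylor quotient
$$Q(\xi)=\frac{H(\xi)-\sum_{n\le N}H^{(n)}(1)(\xi-1)^n/n!}{(\xi-1)^m},$$
extended continuously to $\xi=1$. Define
$$C_1=\sup\Big|\sum_jc_jQ(\xi_j)\Big|,\qquad C_2=\frac{a_{\beta,\gamma}\lambda^\alpha}{2}\,\frac{\Gamma(1+\alpha)}{|\Gamma(1-\alpha)|}.$$
The supremum is over trigonometric polynomials $\sum c_je^{i\xi_j\tau}$ with all $\xi_j\ge0$ and modulus at most one. It is positive, and the proof below shows that it is finite.

**Theorem 4 (The Exact Error Theorem).** *Fix $\beta,\gamma,\lambda>0$ and $N\ge1$, and let $\delta\to0$.*

*(i) If $\alpha<\infty$, then uniformly in $1\le\ell\le\infty$,*
$$\mathcal E_N^*=(1+o(1))\left[C_1\,\delta^{N+1}+C_2\left(\frac{\pi}{2(N+1)\,\ell\,\ln(1/\delta)}\right)^{\alpha}\right].\tag{7}$$

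*(ii) If $\alpha=\infty$, then $\mathcal E_N^*=(1+o(1))\,C_1\delta^{N+1}$ whenever $\ell/\ln(1/\delta)\to\infty$.*

*In both cases this error is attained by adding to (2) its next term, with $\eta^{(N)}$ replaced by zero. The residual $\mathcal E_N$ of (2) itself is within a constant factor of $\mathcal E_N^*$.*

*Proof.* See Appendix C. ∎

### D. Comments and Interpretation

The first term of (7) comes from modulation near the analysis time, and the second is leakage from outside the window. The wavelet's tail would suggest leakage of size $\ell^{-\beta}$. Analyticity of the signal improves this in two ways. Integer powers of frequency act as derivatives, which are local, so $\beta$ is replaced by $\alpha$. Also, a bounded analytic signal that is very small on the window stays small on a larger region of the half-plane, which produces the logarithm.

For the natural window $\ell=1/\delta$, Theorem 4 gives
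$$\mathcal E_N=O(\delta^{N+1})\quad\Longleftrightarrow\quad N+1\le\alpha .$$
On this window, the condition $N+1\le\beta$ of [1] is thus exactly right for non-integer $\beta$, and unnecessary when $\beta$ and $\gamma$ are integers. For any finite $\alpha$, full accuracy holds precisely when $\ell$ is at least of order $\delta^{-(N+1)/\alpha}/\ln(1/\delta)$.

### E. The Infinite Series

**Theorem 5 (The Convergence Theorem).** *Fix a generalized Morse wavelet, a scale, and $0<\delta\le1$. Then $W_{\psi,N}\to W_\psi$ as $N\to\infty$, for every bounded analytic signal satisfying (1) at all orders, if and only if $\gamma=1$ and $\beta\in\mathbb N$.*

*Proof.* Suppose $\gamma=1$ and $\beta\in\mathbb N$. Then $H(\xi)=c\,\xi^\beta e^{-\lambda\xi}$, and Cauchy's formula gives $W[f]=c(-i)^\beta f^{(\beta)}(i\lambda)$. By (1), $\ln f$ agrees near zero with an entire function, so $f$ is entire by boundary uniqueness. Inserting the Taylor series of $y$ gives (2) with $N=\infty$.

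For the converse, take
$$x_+(t)=\exp\{it+e^{i\nu t}-1\},\qquad\nu=\delta/2.\tag{8}$$
This signal has $\omega\ge1/2$ and satisfies (1) at all orders. Expanding the exponential gives
$$|\widetilde\rho_n(0)|=\Big(\frac{\nu}{1+\nu}\Big)^n\,\Big|\sum_{j\ge0}\frac{(j-1)^n}{e\,j!}\Big| .$$
Only the $j=0$ term can be negative. The term $j=\lceil n/\ln n\rceil+1$ therefore shows that $|\widetilde\rho_n(0)|\ge(cn/\ln n)^n$ for large $n$.

If (2) converges, the $n$th Taylor coefficient of $\Psi$ at $s\omega(0)$ is at most $(C\ln n/n)^n$. Then $\omega^\beta e^{-\omega^\gamma}$ extends to an entire function of order at most one. This forces $\beta\in\mathbb N$ and $\gamma=1$. ∎

## V. Estimation of Modulated Oscillations

An amplitude ridge point is a local maximum of $|W_\psi(t,\cdot)|$. A phase ridge point is a scale at which $\Im\{\partial_t\ln W_\psi\}=\omega_\psi/s$. We measure scale by $v=\ln(s\omega(t)/\omega_\psi)$, and set $\sigma=\gamma$ for amplitude ridges and $\sigma=1$ for phase ridges.

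**Theorem 6 (The Ridge Theorem).** *Take the wavelets of Theorem 3 and $N=3$. Let $x_+$ be stable at level $\delta$ on the whole line, with $A_t(\tau)\le\bar A\,|x_+(t)|$ for all $\tau$. If $\varepsilon=P\delta$ is sufficiently small, the band $|v|\le1/P$ contains exactly one ridge point of each type. The amplitude ridge point maximizes $|W_\psi(t,\cdot)|$ over all scales. The ridge points lie at*
$$v_\sigma=\frac{\sigma-1}{2}\,\Re\{\widetilde\rho_2\}+O(\varepsilon^3/P),$$
*and the transform there satisfies*
$$\frac{W_\psi}{x_+(t)}=1+\frac{P^2}{2}\widetilde\rho_2+iP^2\Big[\frac{3-\gamma}{6}\widetilde\rho_3+\frac{\sigma-1}{2}\widetilde\rho_1\Re\{\widetilde\rho_2\}\Big]+O(\varepsilon^4).\tag{9}$$
*The smallness threshold and the constants depend only on $c_0$ and $\bar A$.*

*Proof.* See Appendix D. ∎

The leading bias $\frac12P^2\widetilde\rho_2$ was identified in [1]. It is now established with a controlled error, for every $\beta>0$, and for durations up to order $1/\delta$. At $\gamma=1$ the two ridges agree, as is known from [13].

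The range of durations cannot be enlarged. Apply (9) to the signal (8) with $\nu=\min\{\delta,c_1/P\}/2$, where $c_1$ is small and fixed. Since $\widetilde\rho_2(0)=-\nu^2/(1+\nu)^2$, the relative bias is at least $c\min\{1,P\delta\}^2$.

## VI. Discussion

The expansion of [1] has been shown to hold at every order, with a residual that no competing local formula can improve by more than a constant factor. The power-law tail of the wavelet limits the order only through the part of the signal that is not stable. Even there, only non-integer powers of frequency produce power-law leakage. This favors integer values of $\beta$ and $\gamma$ when an oscillation is regular for a limited time.

Two refinements are not obtained here. The exact constants of Theorem 4 concern a fixed wavelet, while the dependence on $P$ is found only up to constant factors. For integer parameters, we have not determined the exact error on windows of length $O(\ln(1/\delta))$.

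## Appendix A: Proof of the Integrated Modulation Expansion

Replacing $f(\tau)$ by $f^*(-\tau)$ if necessary, we take $u>0$. From $|(1/\omega)'|\le\delta^2$ we have
$$|1/\omega(\tau)-1|\le\delta^2\tau\qquad(0\le\tau\le u).\tag{10}$$
Fix a smooth function $\chi$ equal to one on $[0,1/4]$ and to zero on $[1/2,\infty)$, and put $\chi_\delta(\tau)=\chi(\delta\tau)$. We write $f-J=(\chi_\delta f-J)+(1-\chi_\delta)f$ and treat the two parts separately.

*The first part.* For $\tau\le\min\{u,1/(2\delta)\}$, (10) gives $2/3\le\omega\le2$ and $|\omega-1|\le\delta$. Since $(\ln y)'=i(\eta-1)$, the $j$th derivative of $\ln y$ is $O(\delta^j)$ there for $1\le j\le m$. Hence $|(\chi_\delta y)^{(m)}|\le C\delta^m|f|$ on $[0,u]$. Applying (4) to $\chi_\delta f$ gives
$$|I^m[\chi_\delta f-J](u)|\le Cu^N\delta^m\int_0^u|f| .$$

*The second part.* This contributes $\frac1{N!}\int_0^uwf$, where $w(\tau)=(u-\tau)^N(1-\chi_\delta(\tau))$. It vanishes unless $\delta u\ge1/4$, and in that case (10) gives $1/u\le5\delta\omega$ on $[0,u]$. As $\omega\ge2/3$ wherever $\chi_\delta$ varies,
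$$|w^{(j)}|\le Cu^N(\delta\omega)^j\qquad(0\le j\le m).$$
Put $\zeta=1/(i\eta)$, so that $f=\zeta f'$. The chain rule and (1) give
$$|\zeta|\le\omega^{-1},\qquad|\zeta^{(j)}|\le C\delta\,\omega^{-1}(\delta\omega)^j\quad(1\le j\le N).$$
The function $w$ vanishes near $0$ and has a zero of order $N$ at $u$. With $\mathcal Dw=-(\zeta w)'$, integrating by parts $N$ times therefore gives
$$\int_0^uwf=\int_0^u(\mathcal D^Nw)f .$$
Here $\mathcal D^Nw$ is a linear combination of products $w^{(j_0)}\zeta^{(j_1)}\cdots\zeta^{(j_N)}$ with $j_0+\dots+j_N=N$. Every product in which some $\zeta$ is differentiated is at most $Cu^N\delta^m$.

The one remaining product is $(-\zeta)^Nw^{(N)}$, and we integrate it by parts once more. The new integrand is controlled by $|(\zeta^mw^{(N)})'|\le Cu^N\delta^m$. The boundary term is at most $Cu^N\delta^N|f(u)|/\omega(u)$. Since $|(|f|/\omega)'|\le2\delta|f|$,
$$\frac{|f(u)|}{\omega(u)}\le|f(0)|+2\delta\int_0^u|f|\le4\delta uA(u).$$
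All contributions are thus at most $C\delta^mu^mA(u)$. ∎

## Appendix B: Proof of the Duration Theorem

*Wavelet estimates.* Put $\kappa=\beta/\gamma$ and
$$\Lambda(v)=\tfrac12\Psi(\omega_\psi e^v)=e^{-V(v)},\qquad V(v)=\kappa(e^{\gamma v}-1-\gamma v).$$
We have $1\le CP$ and $\gamma=P/\sqrt\kappa\le CP$. Elementary bounds on $e^x-1-x$ give
$$V\ge c\min\{P^2v^2,P|v|\},\qquad |V^{(j)}|\le C_jP^j(1+V),$$
together with $V\ge P^2v^2/2$ for $v\ge0$. For $\sigma\in\{1,\gamma\}$, define $\Lambda_\sigma(v)=\sigma^{-1}(e^{\sigma v}-1)\Lambda(v)$. It follows that for all $j\ge0$,
$$|\Lambda^{(j)}|\le C_jP^je^{-cP|v|},\qquad|\Lambda_\sigma^{(j)}|\le C_jP^{j-1}e^{-cP|v|}.\tag{11}$$

Suppose a function $h$ satisfies $|h|+|h'|/P\le e^{-cP|v|}$. We claim that $h(\ln\omega)$, extended by zero to $\omega\le0$, is the Fourier transform of a function with $L^1$ norm at most $C$.

To see this, split $h$ by a smooth partition of unity at the integers $j$, and dilate each piece to $\omega\asymp1$. Dilation preserves the $L^1$ norm in question. The $j$th piece $G$ satisfies
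$$\|G\|_2\le CP^{-1/2}e^{-c'|j|},\qquad\|G'\|_2\le CP^{1/2}e^{-c'|j|}.$$
The Carlson–Beurling inequality $\|\check G\|_1\le C\|G\|_2^{1/2}\|G'\|_2^{1/2}$, summed over $j$, proves the claim.

Up to sign, $u^m\psi^{(m)}$ has Fourier transform
$$(\omega^m\Psi)^{(m)}=2(\partial_v+1)\cdots(\partial_v+m)\Lambda .$$
By (11) and the claim, $\mu_m(\psi)\le CP^m$, and (5) gives the upper bound. In the same way, the wavelets with profiles $\Lambda^{(j)}$ and $\Lambda_\sigma^{(j)}$ satisfy, respectively,
$$\mu_m\le CP^{m+j}\qquad\text{and}\qquad\mu_m\le CP^{m+j-1}.\tag{12}$$

*Lower bound.* At $\lambda=\omega_\psi$ we have $H(1)=1$, and $H$ decreases on $[1,\infty)$. Since $V\ge P^2v^2/2$ for $v\ge0$, there is $M=M(N,c_0)$ such that $H(1+\nu)\le2^{-m-2}$ for $\nu=M/P$. Compare
$$f_1=\tfrac12e^{i\tau},\qquad f_2=\tfrac12e^{i\tau}\exp\{\epsilon(1-e^{i\nu\tau})^m\},\qquad\epsilon=c\min\{1,P\delta\}^m .$$
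For small $c$, the $j$th derivative of the exponent in braces is at most $C\epsilon\nu^j\le(\delta/2)^j$ for $1\le j\le m$. Both signals then lie in $\mathcal S(\delta,\infty)$, and their derivatives at zero agree through order $N$.

Write $\exp\{\epsilon(1-z)^m\}=\sum c_jz^j$. Then $c_0'\equiv e^\epsilon$ is its constant term, and the remaining coefficients have absolute sum at most $e^{2^m\epsilon}-1\le2^{m+1}\epsilon$. Therefore
$$2\,|W[f_2]-W[f_1]|\ge(c_0'-1)-2^{m+1}\epsilon\cdot2^{-m-2}\ge\epsilon/2 .$$
Any $\mathcal F$ takes the same value on both signals, so $\mathcal E_N^*\ge\epsilon/8$. ∎

## Appendix C: Proof of the Exact Error Theorem

Write $L=\ln(1/\delta)$ and $b=2m\ell L/\pi$, so that the second term of (7) is $C_2b^{-\alpha}$. Constants may now depend on $\beta,\gamma,\lambda,N$. Standard facts about $H^\infty$ may be found in [14].

### 1) Deformation of the contour

Fix $0<\theta<\pi/(4\max\{1,\gamma\})$. Let the contour $\mathcal C$ run from $\infty e^{i(\pi-\theta)}$ to $0$, and then to $\infty e^{i\theta}$. Each of $k$ and $q$ has the form
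$$g(z)=\frac1{2\pi}\int_0^\infty G(\xi)e^{-i\xi z}\,d\xi,$$
with $G=H$ and $G=(\xi^mH)^{(m)}$ respectively. Let $G_\alpha$ denote the coefficient of $\xi^\alpha$ in the expansion of $G$ at zero. For $k$ this is a number $H_\alpha$ of modulus $a_{\beta,\gamma}\lambda^\alpha/2$. For $q$ it is $(\alpha+1)\cdots(\alpha+m)H_\alpha$.

**Lemma.** *There is a bounded function $\tilde g$ on $\mathcal C$ such that $\int_{\mathbb R}gF=\int_{\mathcal C}\tilde gF$ for all $F\in H^\infty$. As $|z|\to\infty$,*
$$\tilde g(z)\sim\frac{G_\alpha\Gamma(\alpha+1)}{2\pi}(iz)^{-\alpha-1}\quad(\alpha<\infty),\qquad\tilde g(z)=O(e^{-c|z|})\quad(\alpha=\infty),$$
*with the principal branch of the power.*

*Proof.* For $0\le\arg z\le\theta$, rotate the path of $\xi$ to $\arg\xi=-2\theta$. For $\pi-\theta\le\arg z\le\pi$, rotate it to $\arg\xi=2\theta$. In both cases $|e^{-i\xi z}|\le e^{-|\xi z|\sin\theta}$. Thus $g$ continues holomorphically into these sectors, with $|g|\le C(1+|z|)^{-\beta-1}$, and $\int_{\mathbb R}gF=\int_{\mathcal C}gF$. By Watson's lemma, each power $\xi^a$ in $G$ contributes $\Gamma(a+1)(iz)^{-a-1}/2\pi$ to the asymptotic expansion of $g$. If $\beta\notin\mathbb N$, take $\tilde g=g$.

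If $\beta\in\mathbb N$, take $\tilde g=g-g_0$, where
$$g_0(z)=\frac1{2\pi}\int_0^{-1}G_0(\xi)e^{-i\xi z}\,d\xi .$$
Here $G_0$ is the leading monomial of $G$ when $\gamma\notin\mathbb N$, and is the entire function $G$ itself when $\gamma\in\mathbb N$. The function $g_0$ is entire and is $O(|z|^{-2})$ on and above $\mathcal C$, so $\int_{\mathcal C}g_0F=0$.

When $\gamma\notin\mathbb N$, $g_0$ equals the leading term of $g$ on $\mathcal C$ up to $O(e^{-c|z|})$, and so cancels it. When $\gamma\in\mathbb N$, $\tilde g$ is an integral from $-1$ to $\infty e^{\mp2i\theta}$. Take the path straight from $-1$ to $e^{\mp2i\theta}$ and then along the ray. On this path $|e^{-i\xi z}|\le e^{-|z|\sin\theta}$. ∎

Suppose $F\in H^\infty$ is $O(|w|^n)$ at the origin above $\mathcal C$, with $n>\alpha$. Folding both rays onto the imaginary axis gives
$$\frac{1}{2\pi}\int_{\mathcal C}(iw)^{-\alpha-1}F(w)\,dw=-\frac{\sin\pi\alpha}{\pi}\int_0^\infty r^{-\alpha-1}F(ir)\,dr.\tag{13}$$
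For $F=e^{-i/w}$ the right-hand side equals $-1/\Gamma(1-\alpha)$.

### 2) The constant $C_1$

By (4) and Fubini's theorem, there is $K\in L^1$ such that for every bounded $Y$,
$$\int q(u)\,u^{-m}\int_0^uE(u-v)Y(v)\,dv\,du=\int KY.\tag{14}$$
The identity (6) is linear in $f$ when the demodulation frequency is held at one. Applying it to $e^{i\xi\tau}$ gives $\int K(v)e^{i\xi v}dv=(-i)^mQ(\xi)$. Hence $C_1$ is finite.

Moreover,
$$\Big|\int K\varphi\Big|\le C_1\|\varphi\|_\infty\qquad(\varphi\in H^\infty).\tag{15}$$
Indeed, $\varphi\big(i\epsilon+i(1-e^{i\epsilon\tau})/\epsilon\big)$ is a uniformly convergent power series in $e^{i\epsilon\tau}$, bounded by $\|\varphi\|_\infty$. By Fatou's nontangential limit theorem, it tends to $\varphi(\tau)$ almost everywhere as $\epsilon\to0$.

### 3) Upper bound

Let $B=B_m(\upsilon,i\eta',\dots,i\eta^{(N-1)},0)$, evaluated at zero. The added term described in the theorem is
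$$T=(-i)^mQ(1)f(0)B=O(\delta^m).$$
It depends only on $f(0),\dots,f^{(N)}(0)$. We estimate $R_N-T$ along an arbitrary sequence of $\delta\to0$, $\ell$, and $f\in\mathcal S(\delta,\ell)$, passing to subsequences as needed.

By (3), the function $\Phi$ in (6) lies in $H^\infty$ with $\|\Phi\|_\infty\le C$. By Theorem 1, $|\Phi|\le C\delta^m$ on $[-\ell,\ell]$. The two-constants theorem, which follows from the Poisson inequality for $\ln|\Phi|$, gives
$$|\Phi(z)|\le C\delta^{m\mathsf h(z)}.\tag{16}$$
Here $\pi\mathsf h(z)$ is the angle subtended by $[-\ell,\ell]$ at $z$. We use three elementary bounds:

- $\mathsf h(z)\ge1-C|z|/\ell$ everywhere;
- $\mathsf h(z)\ge1/2$ for $|z|\le\ell$;
- $\mathsf h(z)\ge c\ell/|z|$ on $\mathcal C$ for $|z|\ge\ell$.

Suppose first that $\alpha<\infty$. We divide $R_N=\int_{\mathcal C}\tilde q\,\Phi$ into three zones, of which only the first is present if $\ell=\infty$.

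*The inner zone $|z|\le\ell/L$.* Here $|\Phi|\le C\delta^m$. If $\ell/L$ stays bounded, both this zone and $T$ contribute $O(\delta^m)=o(b^{-\alpha})$.

Suppose instead that $\ell/L\to\infty$. By (16), $|\delta^{-m}\Phi|\le Ce^{CL|z|/\ell}$, so a subsequence of $\delta^{-m}\Phi$ converges to some $\Phi_0\in H^\infty$. On a fixed real interval we have $\omega\to1$ and $y=f(0)(1+O(\delta))$. For $j\le N$, the $j$th derivative of $\ln y$ varies there by $O(\delta^{j+1})$. The polynomial $B_m$ is its last argument plus a polynomial in the others. Hence
$$y^{(m)}=f(0)B+i\eta^{(N)}y+O(\delta^{m+1}).$$
Along a further subsequence, $\delta^{-m}e^{i\tau}y^{(m)}$ converges weak-star on bounded intervals to
$$Y_0=B_0e^{i\tau}+\varphi,\qquad B_0=\lim\delta^{-m}f(0)B,\qquad\|\varphi\|_\infty\le1 .$$
By (4), $\delta^{-m}\Phi$ converges pointwise on the real line to $u^{-m}\int_0^uE(u-v)Y_0(v)\,dv$. The Poisson formula on half-disks identifies this limit with the boundary values of $\Phi_0$.

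Consequently $Y_0=(\partial-i)^m\partial^m(u^m\Phi_0)$ as a distribution. It is bounded and has spectrum in $[0,\infty)$, so $Y_0$, and hence $\varphi$, belongs to $H^\infty$. By dominated convergence, the Lemma, and (14), the inner zone contributes
$$\delta^m\Big[\int KY_0+o(1)\Big]=T+\delta^m\Big[\int K\varphi+o(1)\Big].$$
By (15), this differs from $T$ by at most $(C_1+o(1))\delta^m$.

If $\alpha=\infty$ and $\ell/L\to\infty$, the exponential decay of $\tilde q$ dominates $e^{CL|z|/\ell}$. The same argument then applies on all of $\mathcal C$, which proves the upper bound in (ii).

*The middle zone $\ell/L\le|z|\le\ell$.* This contributes at most $C\delta^{m/2}(\ell/L)^{-\alpha}=o(b^{-\alpha})$.

*The outer zone $|z|\ge\ell$.* Put $z=bw$. Along a subsequence, $f(bw)\to F(w)$ locally uniformly in the half-plane, with $|F|\le1$. By (3) the contribution of $J$ vanishes in the limit, so
$$\Phi(bw)\to\Phi_\infty(w)=\frac1{N!}\int_0^1(1-v)^NF(vw)\,dv.\tag{17}$$
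Since $mL\,\mathsf h(bw)\to\Im w/|w|^2$, (16) gives $|\Phi_\infty(w)|\le C|e^{-i/w}|$.

We next transfer this bound to $F$, with constant one. We have $F=(w^m\Phi_\infty)^{(m)}$, so Cauchy's estimate on $|w-ir|\le\epsilon r$ gives
$$|F(ir)|\le C_\epsilon e^{-1/((1+\epsilon)r)} .$$
The function $F(-1/\zeta)e^{-i\zeta/(1+\epsilon)}$ is thus bounded on the positive imaginary axis. It is of exponential type in the half-plane and is at most one on the real boundary. The Phragmén–Lindelöf principle in each quadrant shows that it is bounded, and hence at most one. Letting $\epsilon\to0$ gives
$$|F(ir)|\le e^{-1/r}.\tag{18}$$

On the outer zone, $|b^{\alpha+1}\tilde q(bw)\Phi(bw)|\le C|w|^{-\alpha-1}e^{-c/|w|}$. We may therefore pass to the limit and apply (13). By (17) and the beta integral,
$$\int_0^\infty r^{-\alpha-1}\Phi_\infty(ir)\,dr=\frac{1}{(\alpha+1)\cdots(\alpha+m)}\int_0^\infty r^{-\alpha-1}F(ir)\,dr .$$
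Thus $b^\alpha$ times the outer contribution tends to
$$-H_\alpha\Gamma(\alpha+1)\frac{\sin\pi\alpha}{\pi}\int_0^\infty r^{-\alpha-1}F(ir)\,dr .$$
By (18), this has modulus at most $C_2$. Adding the three zones proves the upper bound in (7).

### 4) Lower bound

Suppose $p$ and its first $N$ derivatives vanish at zero, and both signals $(f_0\pm p)/M$ belong to $\mathcal S(\delta,\ell)$. Then
$$\mathcal E_N^*\ge|W[p]|/M.\tag{19}$$
Fix a small $\epsilon>0$. We construct one perturbation for each term of (7).

*The local perturbation.* Choose $\sum c_je^{i\xi_j\tau}$ of modulus at most $1-2\epsilon$, with $\xi_j\ge0$ and
$$\Big|\sum c_jQ(\xi_j)\Big|>(1-3\epsilon)C_1 .$$
After a small common upward shift of the frequencies, we may assume $\xi_j\ne1$. Set
$$p_1=\sum_j\frac{c_je^{i\xi_j\tau}}{(\xi_j-1)^m}-e^{i\tau}\sum_{n=0}^Nd_n\Big(\frac{e^{i\nu\tau}-1}{i\nu}\Big)^n,$$
choosing the $d_n$ so that $p_1$ vanishes to order $m$ at zero.

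As $\nu\downarrow0$, the $d_n$ tend to the Taylor coefficients of $e^{-i\tau}$ times the first sum. The $m$th derivative of the sum over $n$ is uniformly $O(\nu)$. The transform of $e^{i\tau}[(e^{i\nu\tau}-1)/(i\nu)]^n$ is a difference quotient tending to $(-i)^nH^{(n)}(1)$. Hence $W[p_1]\to\sum c_jQ(\xi_j)$. Fixing $\nu$ small, we obtain
$$|(e^{-i\tau}p_1)^{(m)}|\le1-\epsilon,\qquad|W[p_1]|\ge(1-3\epsilon)C_1 .$$

*The distant perturbation.* For finite $\alpha$ and $\ell$, put $\ell'=(1+2\epsilon)\ell$ and fix an integer $n>\max\{m,\alpha\}$. Define
$$p_2(z)=\Big(\frac{z}{z+i\ell}\Big)^n\Big(\frac{z-\ell'}{z+\ell'}\Big)^{i(m+\epsilon)L/\pi},$$
where the argument of the second ratio lies in $[0,\pi]$. Then $\|p_2\|_\infty\le1$, and $|p_2|\le\delta^{m+\epsilon}$ on $(-\ell',\ell')$. On $[-\ell,\ell]$, its derivatives through order $m$ are $O(L^m\delta^{m+\epsilon})=o(\delta^m)$.

With $b'=2(m+\epsilon)\ell'L/\pi$, we have $p_2(b'w)\to e^{-i/w}$. On $\mathcal C$, the harmonic measure bounds show that $|p_2(b'w)|$ is at most $C(L|w|)^n\delta^{m/2}$ when $|b'w|\le\ell'$, and at most $e^{-c/|w|}$ otherwise. It is therefore at most $C\min\{1,|w|^n\}$. The Lemma, dominated convergence, and (13) now give, uniformly in $\ell\ge1$,
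$$|W[p_2]|=(1+o(1))\,C_2\,b'^{-\alpha}.$$

*Assembly.* There are three cases.

(a) If $\alpha=\infty$ or $\ell=\infty$, take $f_0=e^{i\tau}$ and $p=\delta^mp_1$. We may take $M=1+o(1)$.

(b) If $\alpha<\infty$ and $\ell\le\delta^{-1/\alpha}$, take $f_0=\epsilon e^{i\tau}$, $p=p_2$, and $M=1+\epsilon$. In this range $\delta^m=o(b^{-\alpha})$, so the first term of (7) is negligible.

(c) If $\alpha<\infty$ and $\delta^{-1/\alpha}<\ell<\infty$, take $f_0=\chi e^{i\tau}$ and $p=\delta^mp_1+e^{i\vartheta}p_2$. The phase $\vartheta$ is chosen to align the transforms of the two terms. Here $\chi$ is the indicator of $[-(1+\epsilon)\ell,(1+\epsilon)\ell]$ convolved with a fixed nonnegative Schwartz function of unit integral and spectrum in $[-1,1]$. Then $f_0\in H^\infty$. On $[-\ell,\ell]$, the function $1-\chi$ and its first $m$ derivatives are $o(\delta^m)$. Outside $(-\ell',\ell')$ we have $\chi=o(1)$. Thus we may again take $M=1+o(1)$.

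In each case $\omega(0)=1$. On the window, $e^{-i\tau}(f_0\pm p)$ is a constant multiple of $1+r$, where
$$r^{(j)}=O(\delta^m)\quad(0\le j\le m),\qquad|r^{(m)}|\le(1-\epsilon+o(1))\delta^m .$$
The derivatives of $\ln(1+r)$ differ from those of $r$ by $O(\delta^{2m})$, so (1) holds for small $\delta$. Applying (19) and then letting $\epsilon\to0$ proves the lower bounds.

Finally, $T=O(\delta^m)$ shows that $\mathcal E_N$ is comparable to $\mathcal E_N^*$. ∎

## Appendix D: Proof of the Ridge Theorem

Let $F(v)=W_\psi/x_+(t)$, and let $F_\sigma(v)$ be the same quantity for the wavelet with profile $\Lambda_\sigma$. Since $\Lambda'=-P^2\Lambda_\gamma$, and since differentiation in time multiplies the Fourier transform by $i\omega$,
$$\partial_v\ln|F|=-P^2Z_\gamma,\qquad\frac{s}{\omega_\psi}\Im\{\partial_t\ln W_\psi\}-1=Z_1,\qquad Z_\sigma\equiv\Re\{F_\sigma/F\}.$$
Differentiation in $v$ replaces a profile by its derivative. Theorem 2 and (12) therefore give, uniformly in $v$ and for $j\le2$,
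$$F^{(j)}=\sum_{n=0}^3\frac{(-i)^n\widetilde\rho_n}{n!}\,\partial_v(\partial_v-1)\cdots(\partial_v-n+1)\Lambda^{(j)}+O(P^j\varepsilon^4).\tag{20}$$
The same formula holds for $F_\sigma$, with $\Lambda_\sigma$ in place of $\Lambda$ and remainder $O(P^{j-1}\varepsilon^4)$.

On $|v|\le1/P$ we have $\Lambda\ge c$ and $\sigma|v|\le C$. Hence (11) and (20) give
$$Z_\sigma=\frac{e^{\sigma v}-1}{\sigma}+O(\varepsilon/P),\qquad Z_\sigma'=e^{\sigma v}+O(\varepsilon).$$
For small $\varepsilon$, $Z_\sigma$ is strictly increasing on the band and has exactly one zero $v_\sigma$ there. Outside the band, $|F|\le\Lambda+C\varepsilon\le1-c$, whereas $|F(0)|\ge1-C\varepsilon$. Thus $v_\gamma$ is the global maximum of $|F|$.

At $v=0$,
$$(\Lambda,\Lambda',\Lambda'',\Lambda''')=(1,0,-P^2,-\gamma P^2),\qquad(\Lambda_\sigma,\Lambda_\sigma',\Lambda_\sigma'')=(0,1,\sigma).$$
Inserting these values in (20) gives
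$$F(0)=1+\tfrac12P^2\widetilde\rho_2+\tfrac i6(3-\gamma)P^2\widetilde\rho_3+O(\varepsilon^4),\qquad F'(0)=iP^2\widetilde\rho_1+O(P\varepsilon^2),$$
$$F_\sigma(0)=-i\widetilde\rho_1-\tfrac12(\sigma-1)\widetilde\rho_2+O(\varepsilon^3/P).$$
As $\widetilde\rho_1$ is real,
$$Z_\sigma(0)=-\tfrac12(\sigma-1)\Re\{\widetilde\rho_2\}+O(\varepsilon^3/P).$$
In particular $v_\sigma=O(\varepsilon^2/P)$. Between $0$ and $v_\sigma$ we have $Z_\sigma'=1+O(\varepsilon)$, which gives the stated formula for $v_\sigma$. Finally, $F(v_\sigma)=F(0)+F'(0)v_\sigma+O(P^2v_\sigma^2)$ gives (9). ∎
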